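\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\til}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Decay Law for the Averaged Density]{A Short Proof of the Exponential Decay Law for the Spherically Averaged Density of Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goto recently proved that the spherically averaged density of a fermionic atomic bound state has a convergent logarithmic derivative, below the essential spectrum and in certain threshold cases.
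We give a short proof of the full statement by writing the Schr\"odinger equation as $u''=A(r)u$ in the radius of one electron and multiplying it by $u$ and by $u'$.
The only external inputs are the domain of the Hamiltonian, Hardy's inequality and the HVZ theorem.
We also extend the conclusion to all exponentially decaying eigenstates, including those with embedded eigenvalues.
\end{abstract}
\maketitle

\section{Introduction}

Exponential upper bounds for $N$-particle bound states are classical~\cite{Agmon,AHOM}, and Carmona and Simon~\cite{CS} found matching lower bounds for positive ground states.
An eigenfunction with nodes can be bounded from below only after averaging.
Averages over spheres in configuration space were treated by Bardos and Merigot~\cite{BM} and by Froese and Herbst~\cite{FH}.
For the spherically averaged one-electron density, Fournais et al.~\cite{FHHS} obtained upper and lower bounds whose exponents differ by a factor $\sqrt N$, and Goto~\cite{Goto} closed the gap.
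The purpose of this paper is to give a simpler proof of Goto's theorem.

We first fix the notation. For $Z>0$, let
\[
H_{N,Z}=\sum_{i=1}^N\left(-\Delta_i-\frac{Z}{r_i}\right)+\sum_{1\le i<j\le N}\frac1{|x_i-x_j|},\qquad r_i:=|x_i|,
\]
act on $\mathcal H_N:=\bigwedge^N L^2(\R^3;\C^2)$.
Put $E_m:=\inf\operatorname{spec}(H_{m,Z})$, with $\mathcal H_0=\C$ and $H_{0,Z}=0$.
We take three textbook facts for granted (see, e.g.,~\cite{CFKS}):
\begin{enumerate}
\item the domain of $H_{N,Z}$ is $\mathcal H_N\cap H^2(\R^{3N};\C^{2^N})$;
\item $\bigl\||x_i-x_j|^{-1}\phi\bigr\|_2\le2\|\nabla_i\phi\|_2$ for $i\ne j$ and $\phi\in H^1$ (Hardy's inequality);
\item $\operatorname{ess.spec}(H_{m,Z})=[E_{m-1},\infty)$ for $m\ge1$ (the HVZ theorem).
\end{enumerate}

Write $z_i=(x_i,\sigma_i)\in\R^3\times\{\uparrow,\downarrow\}$ and $\hat z_N=(z_1,\dots,z_{N-1})$, and let $\int d\hat z_N$ include the spin sums.
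The spherically averaged density of an eigenstate $\psi$ and its decay rate are
\begin{align*}
\til\rho(r)&:=N\sum_{\sigma=\uparrow,\downarrow}\int_{\s^2}d\omega\int d\hat z_N\,|\psi(\hat z_N,(r\omega,\sigma))|^2,\\
\alpha_0&:=\sup\left\{\alpha\ge0\colon e^{2\alpha r}\til\rho(r)\in L^1(\R_+,r^2dr)\right\}.
\end{align*}

\begin{theorem}[{Goto~\cite[Thm.~1.1]{Goto}}]
\label{thm.main}
Let $H_{N,Z}\psi=E\psi$ with $\|\psi\|_2=1$.
Assume either that $E<E_{N-1}$, or that $E=E_{N-1}<E_{N-2}$ and $Z<N-1$.
Then $\alpha_0<\infty$, $\til\rho(r)>0$ for large $r$, and
\begin{equation}
\label{eq.th}
\lim_{r\to\infty}\frac{\ln\til\rho(r)}{r}=\lim_{r\to\infty}\frac{d}{dr}\ln\til\rho(r)=-2\alpha_0.
\end{equation}
\end{theorem}

\begin{remark}
The proof below applies without change to bosons and to any finite number of spin states.
We do not revisit the separate result~\cite[Thm.~1.5]{Goto}, which computes $\alpha_0$ for three electrons and large $Z$.
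\end{remark}

A few additional lines show that the position of $E$ is irrelevant once $\psi$ is known to decay exponentially.

\begin{theorem}
\label{thm.emb}
The conclusions of Theorem~\ref{thm.main} hold for every eigenstate of $H_{N,Z}$ with $\alpha_0>0$.
\end{theorem}

\begin{remark}
Froese and Herbst~\cite{FH82} showed that $e^{\alpha(r_1^2+\dots+r_N^2)^{1/2}}\psi\in L^2$ for some $\alpha>0$ whenever $E$ is not a threshold of the Hamiltonian without symmetry restrictions.
Theorem~\ref{thm.emb} therefore covers all embedded eigenvalues that are not thresholds.
Eigenvalues above $E_{N-1}$ are excluded from the pointwise lower bounds of~\cite{FHHS,Goto}.
\end{remark}

Section~\ref{sect.main} contains the whole proof of Theorem~\ref{thm.main}.
We keep Goto's idea that a tail bound and a virial inequality together make $r^2\til\rho$ log-convex up to an error with integrable second derivative.
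In~\cite{Goto}, the tail bound comes from Schr\"odinger inequalities for the square root of the density, quoted from~\cite{AHOM,Goto2}, and from the maximum principle, with one comparison function for each case.
Positivity comes from a unique continuation theorem, and the virial identity from a commutator calculation with cutoffs followed by a singular limit.

None of these tools is needed here.
The tail bound is obtained by integrating one linear inequality, which is the same in both cases.
The virial inequality is obtained from the product rule, and positivity falls out of the argument.
At threshold we need the screening of the nucleus only to leading order, and we prove this in a few lines.

Several devices are borrowed.
The quantity $\|u'\|^2-\langle u,Au\rangle$ goes back to Kato~\cite{Kato}, and log-convexity for equations in Hilbert space to Agmon and Nirenberg~\cite{AN}.
The favorable sign of repulsive interactions in virial arguments is used in~\cite{Lavine,LL,Goto}.
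Our screening estimate combines the projection onto the ground states of the ion, as in~\cite{AHOM,Goto2}, with the triangle inequality, as in Lieb's ionization bound~\cite{Lieb}.

Theorem~\ref{thm.emb} is proved in Section~\ref{sect.emb}.

\section{Proof of Theorem~\ref{thm.main}}
\label{sect.main}

Let $\psi$ be any normalized eigenstate, with eigenvalue $E$, and write $x_N=r\omega$.
We regard
\[
u(r):=\sqrt N\,r\,\psi(\hat z_N,(r\omega,\sigma))
\]
as a vector in $\mathcal K:=L^2(\s^2\times\{\uparrow,\downarrow\};\mathcal H_{N-1})$, whose norm and inner product are denoted by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.
In polar coordinates, the Schr\"odinger equation says that for almost every $r$
\begin{equation}
\label{eq.ode}
u''=A(r)u,\qquad
A(r):=H_{N-1,Z}-E-\frac{\Delta_{\s^2}}{r^2}-\frac Zr+\sum_{j<N}\frac1{|r\omega-x_j|}.
\end{equation}
Set
\[
P:=\|u\|^2=r^2\til\rho,\qquad D:=\|u'\|^2,\qquad a:=\langle u,Au\rangle.
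\]
Since $\psi\in H^2$, we have $u\in H^2((\epsilon,\infty);\mathcal K)$ for every $\epsilon>0$.
Hence $D$ and $a$ are integrable on $(\epsilon,\infty)$, the functions $P$ and $P'=2\re\langle u,u'\rangle$ are locally absolutely continuous and vanish at infinity, and
\begin{equation}
\label{eq.P}
P''=2D+2a\quad\text{a.e.}
\end{equation}
Let $b:=\sup\{r\colon P(r)>0\}\in(0,\infty]$. We shall see at the end that $b=\infty$.

\begin{lemma}[Tail bound]
\label{lem.tail}
Under the assumptions of Theorem~\ref{thm.main}, there are $R_0\in(0,b)$ and $C>0$ such that, for $R_0\le r<b$,
\[
P(r)>0,\qquad P'(r)\le0,\qquad \int_r^\infty\frac{P(s)}{s^2}\,ds\le C\,\frac{P(r)}{r^{3/2}}.
\]
\end{lemma}

\begin{proof}
We claim that for some $\kappa>0$ and $R_0\in(0,b)$
\begin{equation}
\label{eq.lin}
-\frac12P'(r)=\int_r^\infty(D+a)\,ds\ge\kappa\int_r^\infty\frac{P(s)}{s}\,ds\qquad(r\ge R_0).
\end{equation}
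The equality is~\eqref{eq.P}.
For the inequality, put $K:=H_{N-1,Z}-E\ge0$.
From $-\Delta_{\s^2}\ge0$ and $|r\omega-x_j|\le r+r_j$ we get
\begin{equation}
\label{eq.A}
rA(r)\ge rK-Z+(N-1-B_r),\qquad B_r:=\sum_{j<N}\frac{r_j}{r+r_j}\in[0,N-1].
\end{equation}

Suppose $b=\infty$. It is enough to show that $rA(r)\ge\kappa$ for large $r$, and this is clear from~\eqref{eq.A} if $E<E_{N-1}$.
At threshold, the HVZ theorem shows that the projection $\Pi$ onto $\ker K\subset\mathcal H_{N-1}$ has finite rank and that $K\ge g\Pi^\perp$ for some $g>0$.
Thus
\[
B_r\le2\Pi B_r\Pi+2\Pi^\perp B_r\Pi^\perp\le2\|B_r\Pi\|+\frac{2N}{g}K,
\]
and $\|B_r\Pi\|\to0$ by dominated convergence.
For $r\ge2N/g$ we obtain $rA(r)\ge N-1-Z-o(1)$, as required.

Suppose $b<\infty$. Then $u=0$ on $[b,\infty)$, so $P(s)\le(b-r)\int_r^bD$ for $r\le s\le b$.
For $r$ close to $b$ this gives $\int_r^bD\ge(Z+1)\int_r^bP(s)s^{-1}ds$.
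Since $a(s)\ge-ZP(s)/s$ by~\eqref{eq.A}, the claim holds with $\kappa=1$.

By~\eqref{eq.lin}, $P$ is nonincreasing on $[R_0,\infty)$, and so it is positive on $[R_0,b)$.
Integrating~\eqref{eq.lin} gives
\[
P(r)\ge2\kappa\int_r^\infty s(s-r)\frac{P(s)}{s^2}\,ds\ge2\kappa r^{3/2}\int_{r+\sqrt r}^\infty\frac{P(s)}{s^2}\,ds.
\]
The integral of $P(s)/s^2$ over $[r,r+\sqrt r]$ is at most $r^{-3/2}P(r)$ by monotonicity.
The lemma follows with $C=1+1/(2\kappa)$.
\end{proof}

Next we multiply~\eqref{eq.ode} by $u'$. No assumption on $E$ enters this step.

\begin{lemma}[Virial inequality]
\label{lem.virial}
For every eigenstate and almost every $R$ with $P(R)>0$,
\[
\left(\frac{P'}{P}\right)'(R)\ge-\frac{2Z}{P(R)}\int_R^\infty\frac{P(r)}{r^2}\,dr.
\]
\end{lemma}

\begin{proof}
In the sense of distributions on $(0,\infty)$ we have
\begin{equation}
\label{eq.prod}
a'=2\re\langle u',Au\rangle-w,
\end{equation}
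where $w$ is the quadratic form of $-dA/dr$ at $u$, namely
\[
w:=\frac{2}{r^3}\|\nabla_{\s^2}u\|^2-\frac{Z}{r^2}P+\sum_{j<N}\left\langle u,\frac{\omega\cdot(x_N-x_j)}{|x_N-x_j|^3}\,u\right\rangle.
\]
Indeed, if $\psi$ is replaced by an antisymmetric $\phi\in C_c^\infty$, then~\eqref{eq.prod} is the product rule, because the Coulomb potential has a locally integrable gradient.
By Hardy's inequality, $a$, $\langle u',Au\rangle$ and $w$ are continuous functions of $\phi\in H^2$ with values in $L^1(\epsilon,\infty)$.
So~\eqref{eq.prod} extends to $\psi$ by density.

Since $Au=u''$, equation~\eqref{eq.prod} reads $(D-a)'=w$.
Both $D-a$ and $w$ are integrable at infinity, and therefore
\begin{equation}
\label{eq.energy}
a(R)-D(R)=\int_R^\infty w\,dr\quad\text{for a.e. }R.
\end{equation}
The repulsion contributes a nonnegative amount to this integral. To see this, note that
\[
\mathbf 1_{\{r_N>R\}}\frac{\omega\cdot(x_N-x_j)}{|x_N-x_j|^3}
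\ge\mathbf 1_{\{r_N>R\}}\frac{r_N-r_j}{|x_N-x_j|^3}
\ge\frac{\max\{r_N,R\}-\max\{r_j,R\}}{|x_N-x_j|^3}.
\]
The last function is bounded in modulus by $|x_N-x_j|^{-2}$ and is odd under $z_j\leftrightarrow z_N$, so its integral against $|\psi|^2$ exists and is zero.
The angular term in $w$ is also nonnegative. Hence~\eqref{eq.P} and~\eqref{eq.energy} yield
\[
P''(R)\ge4D(R)-2Z\int_R^\infty\frac{P(r)}{r^2}\,dr.
\]
It remains to use the Cauchy--Schwarz inequality $(P')^2\le4PD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By the two lemmas, the function
\[
\frac{P'(r)}{P(r)}-\frac{4ZC}{\sqrt r}
\]
is negative and nondecreasing on $[R_0,b)$.
Thus $P'/P$ has a finite limit $-2\alpha\le0$ as $r\uparrow b$.
If $b$ were finite, $\ln P$ would stay bounded as $r\uparrow b$, whereas $P(b)=0$.
So $b=\infty$, and integration gives $P(r)=e^{-2\alpha r+o(r)}$.
By the definition of $\alpha_0$, this forces $\alpha=\alpha_0$.
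Since $\ln\til\rho=\ln P-2\ln r$, both limits in~\eqref{eq.th} follow.
\end{proof}

\section{Exponentially decaying eigenstates of arbitrary energy}
\label{sect.emb}

For $E>E_{N-1}$ the proof of Lemma~\ref{lem.tail} is not available.
Instead, exponential decay provides a tail bound at some large radii, and Lemma~\ref{lem.virial} carries it inward.

\begin{proof}[Proof of Theorem~\ref{thm.emb}]
Fix $\gamma>0$ such that $e^{2\gamma r}P(r)\to0$ as $r\to\infty$ and $R_0:=4Z/\gamma^2<b$.
If $b<\infty$, any large $\gamma$ will do.
If $b=\infty$, any $\gamma<\alpha_0/2$ will do, because for $\alpha<\alpha_0$
\[
P(r)\le2\left(\int_r^\infty P\,ds\right)^{1/2}\left(\int_r^\infty D\,ds\right)^{1/2}=O(e^{-\alpha r}).
\]

Given $R\in(R_0,b)$, let $t$ be a maximum point of $e^{2\gamma r}P(r)$ on $[R,\infty)$.
Then $P(t)>0$, $P'(t)\le-2\gamma P(t)$, and $P(s)\le P(t)e^{-2\gamma(s-t)}$ for $s\ge t$.
Let $\tau$ be the smallest number in $[R_0,t]$ such that $P'\le-\gamma P$ on $[\tau,t]$.
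For $r\in[\tau,t]$ we have $P(r)>0$ and $P(s)\le P(r)e^{-\gamma(s-r)}$ for all $s\ge r$.
Lemma~\ref{lem.virial} therefore gives
\[
\left(\frac{P'}{P}\right)'\ge-\frac{2Z}{\gamma r^2}\quad\text{a.e. on }[\tau,t],
\qquad\text{and so}\qquad
\frac{P'(\tau)}{P(\tau)}\le-2\gamma+\frac{2Z}{\gamma R_0}=-\frac{3\gamma}{2}.
\]
By continuity and the minimality of $\tau$, we must have $\tau=R_0$.

Letting $R\uparrow b$, we conclude that $P>0$ on $[R_0,b)$ and that $P'/P-2Z/(\gamma r)$ is negative and nondecreasing there.
Hence $P'/P$ has a finite limit as $r\uparrow b$, and the proof ends as for Theorem~\ref{thm.main}.
\end{proof}

\end{document}
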